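\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lma}[prp]{Lemma}
\newenvironment{pf}{\begin{proof}}{\end{proof}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The range of the linking invariant of generic immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ekholm's invariant $L$ of generic immersions $M^{nm-1}\to\R^{n(m+1)-1}$ is shown to be divisible by $m+1$ unless $m+1$ is a prime or $4$. In the remaining cases its residue is expressed by characteristic numbers. For spheres this gives the exact range of $L$ in all dimensions and codimensions in which it is defined.

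The regular homotopy invariant $\lambda$ is shown to vanish identically, and the invariants $j_r$ to vanish on spheres in Euclidean space.
\end{abstract}
\maketitle

\section{Introduction}
A self-transverse immersion $f\colon M^{nm-1}\to\R^{n(m+1)-1}$, $m,n>1$, will be called generic. Its points of multiplicity $m$, the highest possible, form a closed $(n-1)$-manifold. For even $n$, and under a homology condition on $M$, Ekholm \cite{E} defines an integer $L(f)$ by linking a shifted copy of this manifold with $f(M)$. Along a generic regular homotopy, $L$ changes only when an $(m+1)$-fold point appears, and then by $\pm(m+1)$. Its residue $l(f)\in\Z_{m+1}$ is thus an invariant of regular homotopy, and finding the range of $L$ amounts to computing $l$.

In \cite[Theorem 2]{E}, Ekholm restricts the range of $L$ for immersions $S^{2m-1}\to\R^{2m+1}$. He shows that $L$ is divisible by $(m+1)/2$ if $m\equiv1\pmod 4$ and by $m+1$ if $m\equiv3\pmod4$. For $m=2j$ he shows that $m+1$ divides $\mu_jL$, where $\mu_j$ is the denominator of $B_j/4j$ and $B_j$ is the $j^{\rm th}$ Bernoulli number. For $S^3\to\R^5$ the range is $\Z$ \cite{E2}. He leaves open whether there are further restrictions. He also asks whether $l$ and two related $\Z_2$-valued invariants, $\lambda$ and $j_r$, are nontrivial \cite[Section 9.2]{E}.

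Later work expresses $L$ through bounding manifolds. Ekholm and Sz\H ucs \cite{ES} relate $L$ for $m=2$ to singular Seifert surfaces. In codimension two they also give a formula for $d\cdot L(f)$ in terms of an immersed null-cobordism of $d$ copies of $f$. Tanabe \cite{T} generalizes the latter by means of a relative form of Herbert's multiple point formula. Modulo $m+1$ such a formula computes $d\cdot l(f)$, and $d$ need not be prime to $m+1$.

In this paper we compute $l$ for all $m$, $n$, and $M$ (Theorem~\ref{thmM}). It vanishes unless $m+1$ is a prime or $4$, and each of these exceptions occurs. For spheres we obtain the exact range of $L$ in every even codimension (Theorem~\ref{thmS}). In codimension two it is $\Z$ if $m+1$ is a prime and $(m+1)\Z$ otherwise. For example, \cite{E} gives divisibility by $3$ both for $S^9\to\R^{11}$ and for $S^{15}\to\R^{17}$, whereas the ranges are $6\Z$ and $9\Z$. We also show that $\lambda$ always vanishes and that $j_r$ vanishes on spheres in Euclidean space (Theorem~\ref{thm2}).

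The main step (Proposition~\ref{key}) identifies $L/(m+1)$ modulo $\Z$ with the value of a torsion class on the Hurewicz image of a Pontryagin--Thom map. The description of multiple points by James--Hopf invariants is due to Koschorke and Sanderson \cite{KS}. The method of restricting them by the vanishing of products and Steenrod operations on spheres is that of Eccles, see \cite{Ec,AE}. The special role of prime powers comes from the Euler class of the standard representation of a symmetric group, as in \cite{BZ}. Lemma~\ref{james} is the argument of Atiyah and Todd \cite{AT}, localized at a prime.

\section{Statements of the main results}\label{main}
Throughout, $m,n>1$ and $M$ is a closed connected $(nm-1)$-manifold. The invariant $L$ and its $\Z_2$-valued analog $\Lambda$ are defined, respectively, under the conditions
\begin{gather}
\text{$n$ is even, $M$ is oriented, and }H_{n-1}(M;\Z)=H_n(M;\Z)=0,\tag{C$L$}\\
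H_{n-1}(M;\Z_2)=H_n(M;\Z_2)=0.\tag{C$\Lambda$}
\end{gather}
The definitions are recalled in Section~\ref{deftube}.

\begin{thm}\label{thmS}
Let $n$ be even. The range of $L$ on generic immersions $S^{nm-1}\to\R^{n(m+1)-1}$ is
\begin{itemize}
\item[{\rm(a)}] $\Z$, if $m=2$, or if $n=2$ and $m+1$ is a prime;
\item[{\rm(b)}] $(m+1)\Z$, in all other cases.
\end{itemize}
\end{thm}

Theorem~\ref{thmS} is proved in Section~\ref{pfS}.

For general $M$ we need two characteristic numbers. Assume (C$L$), and let $\xi$ be the normal bundle of $f$ and $S(\xi)$ its sphere bundle. Since $H^n(M;\Z)=0$, the Euler class of $\xi$ vanishes. Hence there is a class $\omega\in H^{n-1}(S(\xi);\Z)$ with value $1$ on the fiber.

Suppose next that $m+1=p$ is a prime, $n=2h$, and $M$ bounds a compact connected oriented manifold $W$. Let $B=W\cup_MBSO(n)$ be the double mapping cylinder formed with the classifying map of $\xi$. The immersion identifies $\xi$ with the stable normal bundle of $M$. So the stable normal bundle $\nu_W$ and the universal bundle combine to a stable bundle $\zeta$ over $B$. Choose $\bar e\in H^n(B,W;\Z)$ restricting to the universal Euler class $e$.

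Let $q_h$ be the mod $p$ characteristic class defined by $\cP^hU=q_hU$, where $U$ is the Thom class. Over $BSO(n)$ we have $\cP^hU=U^p=e^{p-1}U$, so $q_h(\zeta)-\bar e^{\,p-1}$ vanishes there. As $H^*(BSO(n);\Z_p)$ lies in even degrees, this difference is the image of a unique class in
$$
H^{nm}(B,BSO(n);\Z_p)=H^{nm}(W,M;\Z_p).
$$
Let $\kappa(f)\in\Z_p$ be its value on $[W,M]$.

\begin{thm}\label{thmM}
Assume {\rm(C$L$)} and let $f\colon M\to\R^{n(m+1)-1}$ be a generic immersion.
\begin{itemize}
\item[{\rm(a)}] If $m+1$ is neither a prime nor $4$ then $m+1$ divides $L(f)$.
\item[{\rm(b)}] If $m+1=4$ then $L(f)\equiv2\,\la\omega^3\Sq^2\omega,[S(\xi)]\ra\pmod4$.
\item[{\rm(c)}] If $m+1=p$ is a prime and $M=\partial W$ then $L(f)\equiv\pm\kappa(f)\pmod p$, with a sign depending only on $m$ and $n$.
\end{itemize}
\end{thm}

Parts (a) and (b) are proved in Section~\ref{pfMab} and part (c) in Section~\ref{pfMc}. Part (c) determines $l$ also if $M$ does not bound. Indeed, $M\sharp M$ bounds \cite{W}, $L(f\sharp f)=2L(f)$, and $p$ is odd. For $p=3$ it should be compared with \cite[Theorem 1(b)]{ES}.

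\begin{cor}\label{cor}
Assume {\rm(C$L$)}.
\begin{itemize}
\item[{\rm(a)}] $L$ is divisible by $\gcd(m+1,m!)$. For every $m$, this number is a value of $L$ for suitable $n$ and $M$.
\item[{\rm(b)}] If $n=2$ and $M$ immerses in $\R^{2m+1}$ then the range of $L$ on generic immersions of $M$ is $\Z$ if $m+1$ is a prime, and $(m+1)\Z$ otherwise.
\end{itemize}
\end{cor}

Corollary~\ref{cor} is proved in Section~\ref{ex}.

For odd $m$, the invariant $\Lambda$ depends only on the regular homotopy class and is denoted $\lambda$. For $n$ odd, $2\le r\le m$, and $m-r$ even, $j_r(f)$ is the Euler characteristic modulo $2$ of the resolved $r$-fold self-intersection manifold of $f$. See \cite[Section 7]{E}.

\begin{thm}\label{thm2}
\begin{itemize}
\item[{\rm(a)}] If $m$ is odd and {\rm(C$\Lambda$)} holds then $\lambda(f)=0$ for every immersion $f\colon M\to\R^{n(m+1)-1}$.
\item[{\rm(b)}] If $n$ is odd, $2\le r\le m$, and $m-r$ is even then $j_r(f)=0$ for every immersion $f\colon S^{nm-1}\to\R^{n(m+1)-1}$.
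\end{itemize}
\end{thm}

Theorem~\ref{thm2} is proved in Section~\ref{pf2}. The case $S^5\to\R^8$ of (b) is due to Ekholm, see \cite[Section 9.4]{E}.

\section{Cohomology of configuration spaces}
In this section we set up the cohomology classes which detect multiple points and prove the relations between them that are needed later.

\subsection{Configurations and transfers}
Let $A$ be a connected pointed CW complex. Let $C(A)$ be the space of finite subsets of $\R^\infty$ with labels in $A$, where a point is discarded if its label is the base point. Let $C_s(A)$ consist of the configurations with at most $s$ points, and put $D_r(A)=C_r(A)/C_{r-1}(A)$. Then $C(A)\simeq\Omega^\infty\Sigma^\infty A$ \cite{M2}, and we identify $C_1(A)$ with the homotopy equivalent space $A$.

The James--Hopf map $\eta_r\colon C(A)\to C(D_r(A))$ replaces a configuration by the set of its $r$-point subconfigurations. These maps give stable splittings $C_s(A)\simeq\bigvee_{r\le s}D_r(A)$, see \cite{CMT}. For $y\in\wt H^*(D_r(A))$ let $[y]\in H^*(C(A))$ be the corresponding class. The map $y\mapsto[y]$ is additive and commutes with stable operations. By the splitting, $[y]$ lifts uniquely to a class relative to $C_{r-1}(A)$.

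Let $E_s$ be the space of $s$-point labelled configurations in which no point is discarded, and let $\pi\colon E_s\to C_s(A)$ be the natural map. By the description of the transfer in \cite{KP},
\begin{equation}\label{sum}
\pi^*[y]=\sum_{|I|=r}y(I).
\end{equation}
Here the sum denotes the transfer along the covering of $E_s$ whose fiber consists of the $r$-element subsets $I$ of a configuration. The class $y(I)$ is the pull-back of $y$ under the map which retains only the points of $I$. A product of two such sums is the sum over pairs of subsets, and it splits according to the orbits of the symmetric group $\Sigma_s$ on these pairs.

\begin{lma}\label{inj}
The map $\pi^*\colon H^*(C_s(A))\to H^*(E_s)$ is injective.
\end{lma}
\begin{pf}
Let $\pi^*c=0$. The map $E_{s-1}\to C_s(A)$ factors through $E_s$ up to homotopy. By induction $c$ vanishes on $C_{s-1}(A)$, so it comes from $D_s(A)$. But $E_s\to D_s(A)$ has a stable section, since $A_+$ splits stably as $A\vee S^0$.
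\end{pf}

Write $\tr$ for the transfer from $D_r(A)\wedge D_{r'}(A)$ to $D_{r+r'}(A)$, and similarly for more factors. Lemma~\ref{inj} and \eqref{sum} give
\begin{align}
[y][y']&=[\tr(y\times y')]&&\text{if $y(I)y'(I')=0$ whenever $I\cap I'\ne\emptyset$,}\label{prod}\\
[x][x']&=[\tr(x\times x')]+[xx']&&\text{for $x,x'\in\wt H^*(A)$.}\label{prod1}
\end{align}

\begin{lma}\label{prim}
Let $F$ be a field in which $m!\ne0$, and assume that all products in $\wt H^*(A;F)$ vanish. Then the image of $H^*(C_m(A),A;F)$ in $H^*(C_m(A);F)$ pulls back to zero under every map from a sphere.
\end{lma}
\begin{pf}
For $2\le r\le m$ the group $\wt H^*(D_r(A);F)$ is spanned by the classes $\tr(x_1\times\dots\times x_r)$. By \eqref{prod}, $[\tr(x_1\times\dots\times x_r)]=[x_1]\cdots[x_r]$.
\end{pf}

\subsection{External powers and Euler classes}
For $x\in\wt H^i(A)$ let $P_r(x)\in\wt H^{ri}(D_r(A))$ be Steenrod's external power \cite{SE}. Its coefficients are twisted by the sign character if $i$ is odd. It restricts to $P_a(x)\times P_{r-a}(x)$ on $D_a(A)\wedge D_{r-a}(A)$, and $P_r(x)P_r(x')=\pm P_r(xx')$. If $i$ is even and $x^2=0$ then, by \eqref{prod}, the classes $u_r=[P_r(x)]$ satisfy
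\begin{equation}\label{div}
u_1u_r=(r+1)u_{r+1}.
\end{equation}

Let $\rho_r$ be the real permutation representation of $\Sigma_r$ and let $\bar\rho_r$ be the complement of its invariant line. Let $e_r\in H^{r-1}(\Sigma_r;\Z)$ be the twisted Euler class of $\bar\rho_r$, and put $w_i=w_i(\rho_r)$. Thus $w_r=0$ and $e_r\equiv w_{r-1}\pmod2$. We write $\beta$ for Bockstein homomorphisms.

\begin{lma}\label{euler}
Let $r\ge2$.
\begin{itemize}
\item[{\rm(a)}] The class $e_r$ restricts to zero on every intransitive subgroup. It vanishes if $r$ is not a prime power. If $r$ is a power of the prime $p$ then $e_r=\beta\epsilon_r$ for some twisted class $\epsilon_r\in H^{r-2}(\Sigma_r;\Z_p)$.
\item[{\rm(b)}] If $r\ge3$ then $w_1$ is a transfer from $\Sigma_2\times\Sigma_{r-2}$, and $w_1w_{r-1}=0$.
\end{itemize}
\end{lma}
\begin{pf}
An intransitive subgroup fixes a nonzero vector of $\bar\rho_r$. By transfer, $e_r$ is then annihilated by $\binom ri$ for $0<i<r$. The greatest common divisor of these numbers is $p$ if $r$ is a power of $p$, and $1$ otherwise. This proves (a).

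The transfer of $w_1\times1$ is nonzero on a transposition, so it is the nonzero element $w_1$ of $H^1(\Sigma_r;\Z_2)$. Its product with $w_{r-1}$ vanishes by (a).
\end{pf}

For an integral class $x$ of odd degree, or any mod $2$ class, put
$$
x^{\la r\ra}=e_rP_r(x).
$$
Its coefficients are untwisted. Giving all labels the same suspension coordinate defines a map $\Sigma C(A)\to C(\Sigma A)$, whose adjoint is a weak equivalence. It commutes with the James--Hopf maps. The induced map $\Sigma D_r(A)\to D_r(\Sigma A)$ is given by the inclusion of the invariant line in $\rho_r$. Hence, with $\sigma$ denoting suspension and $c\in H^*(\Sigma_r)$,
\begin{equation}\label{susp}
[cP_r(\sigma x)]\quad\text{pulls back to}\quad\pm\sigma[c\,x^{\la r\ra}].
\end{equation}

\subsection{Powers of a Bockstein}
For mod $p$ classes on $C(A)$, write $a\sim b$ if $a-b$ pulls back to zero under every map from a sphere. Products of classes of positive degree are $\sim0$. So are the values of Steenrod operations of positive degree.

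\begin{lma}\label{bock}
Let $\tau\in H^{2s}(A;\Z_p)$, $s\ge1$.
\begin{itemize}
\item[{\rm(a)}] If $p=2$ then $[P_2(\Sq^1\tau)]\sim[\tau\Sq^2\tau]$.
\item[{\rm(b)}] If $p$ is odd and $\tau^2=0$ then $[\epsilon_pP_p(\beta\tau)]\sim0$.
\end{itemize}
\end{lma}
\begin{pf}
We use the Nishida relations \cite[Theorem 9.4]{M1}. For $p=2$ they give
\begin{align*}
\Sq^2P_2(\tau)&=P_2(\Sq^1\tau)+\tbinom{2s}{2}w_1^2P_2(\tau)+\tr(\tau\times\Sq^2\tau),\\
\Sq^1(w_1P_2(\tau))&=w_1^2P_2(\tau).
\end{align*}
Now (a) follows from \eqref{prod1}.

For odd $p$ let $\mu=\beta\mu'$ generate $H^{2p-2}(\Sigma_p;\Z_p)$. The relation is
\begin{equation}\label{nish}
\cP^1P_p(\tau)=a\,\epsilon_pP_p(\beta\tau)+b\,\mu P_p(\tau)+c\,\tr(\cP^1\tau\times\tau\times\dots\times\tau),
\end{equation}
with $a,b,c\in\Z_p$ and $a\ne0$. It can be checked as follows. For $A=K(\Z_p,2s)$, the cohomology of $D_p(A)$ in this degree is spanned by the first two classes on the right and by transfers from $A^{\wedge p}$. The transfer term is found by restricting to $A^{\wedge p}$. On the diagonal $B\Z_p\times A$ transfers vanish, and $P_p(\tau)$ becomes a nonzero multiple of
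$$
v^{s(p-1)}\tau\pm t\,v^{s(p-1)-1}\beta\tau+\dots,
$$
where $t$ generates $H^1(B\Z_p;\Z_p)$, $v=\beta t$, and the omitted terms have higher degree in $A$. Up to such terms, $\cP^1$ multiplies the two displayed terms by different multiples of $v^{p-1}$. Hence $a\ne0$.

The class $\beta P_p(\tau)$ is a transfer from $A^{\wedge p}$ \cite[Chapter VII]{SE}, so it is annihilated by $\mu'$. Thus $\mu P_p(\tau)=\beta(\mu'P_p(\tau))$. Since $\tau^2=0$, also $\tau\cP^1\tau=\frac12\cP^1(\tau^2)=0$. By \eqref{prod}, the transfer in \eqref{nish} gives the product $[\cP^1\tau][\tau]^{p-1}$. This proves (b).
\end{pf}

\section{A homotopy formula for $L$}
From now on $k=m+1$, $N=nk-1$, and $f\colon M\to\R^N\subset S^N$ is a generic immersion. Signs written $\pm$ depend only on dimensions.

\subsection{The invariants and the normal tube}\label{deftube}
In this subsection the coefficients are $\Z$ under (C$L$) and $\Z_2$ under (C$\Lambda$). In the second case $L$ is to be read as $\Lambda$.

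Let $\Gamma$ be the manifold of $m$-fold points and let $\wt\Gamma=f^{-1}(\Gamma)$. The normal bundle of $\Gamma$ is the sum of the normal spaces of the $m$ sheets, and under (C$L$) this orients $\Gamma$. Let $\omega\in H^{n-1}(S(\xi))$ have value $1$ on the fiber. Let $\theta\in H^{n-1}(S^N-f(M))$ be the class given by linking with $f(M)$, with value $1$ on a small normal sphere. Choose a section $s$ of $S(\xi)$ over $\wt\Gamma$. Move $\Gamma$ off each of the $m$ sheets in the normal direction given by $s$, and call the result $\Gamma'$. The definition in \cite[Section 4]{E} is
\begin{equation}\label{defL}
L(f)=\la\theta,[\Gamma']\ra-\la s^*\omega,[\wt\Gamma]\ra.
\end{equation}

Extend $f$ to an immersion $\nu\colon D(\xi)\to\R^N$ of the unit disk bundle. If the tube is thin enough, self-transversality has two consequences. No point has more than $m$ preimages. Moreover, the lengths of distinct nonzero vectors with the same image, regarded as local functions on $\R^N$, have independent differentials.

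For $0<t<1$, let $\Delta_r(t)$ be the closed manifold of unordered $r$-tuples of distinct vectors of length $t$ with a common image. It is immersed in $S^N$ with normal bundle $\rho_r$, and it carries the class $P_r(\omega)$. Let
$$
b_r(t)\in H^{nr}(S^N,S^N-\nu(\Delta_r(t)))
$$
be the push-forward of this class. The manifold $\Delta_m(t)$ is embedded and disjoint from $f(M)$. It is the bundle over $\Gamma$ whose fiber is the product of the $m$ normal spheres.

\begin{lma}\label{link}
$\la\theta\,b_m(t),[S^N]\ra=\pm L(f)$.
\end{lma}
\begin{pf}
The left side is the evaluation of $\theta P_m(\omega)$ on $\Delta_m(t)$. Let $\omega'$ be the sum of the classes $\omega$ of the $m$ sheets, that is, the transfer of $\omega$ from the $m$-fold cover of $\Delta_m(t)$.

The class $\theta-\omega'$ vanishes on the fiber of $\Delta_m(t)\to\Gamma$, and this fiber is $(n-2)$-connected. So $\theta-\omega'$ is the pull-back of a class $y\in H^{n-1}(\Gamma)$. Restricting to the section determined by $s$, we see from \eqref{defL} that $\la y,[\Gamma]\ra=L(f)$. Integration along the fiber shows that $(\theta-\omega')P_m(\omega)$ evaluates to $\pm L(f)$.

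Similarly, $\omega'P_m(\omega)$ evaluates to $\pm\la\omega^2,[S(\xi)|\wt\Gamma]\ra$. This is zero, because $\wt\Gamma$ is null-homologous in $M$.
\end{pf}

\subsection{The Pontryagin--Thom map}\label{PT}
Let $T$ be the Thom space of $\xi$ and $U$ its Thom class. Fix an embedding of $D(\xi)$ in $\R^\infty$. Sending a point to the set of its preimages under $\nu$, each labelled by its image in $T$, defines
$$
\alpha\colon S^N\to C_m(T).
$$
The map $\eta_r\alpha$ is the Pontryagin--Thom map of the resolved $r$-fold self-intersection manifold \cite{KS}.

Assume (C$L$). Then all products in $\wt H^*(T)$ vanish, since $U^2=e(\xi)U=0$. Put $u_r=[P_r(U)]$ and $X=C_m(T)\cup_\alpha D^{N+1}$. Let $z\in H^{N+1}(X,T)$ be the class of the new cell. As $nm<N$, the classes $u_1\in H^n(X)$ and $u_r\in H^{nr}(X,T)$, $2\le r\le m$, are well defined.

\begin{lma}\label{cone}
$u_1u_m=\pm L(f)\,z$ in $H^{N+1}(X,T;\Z)$.
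\end{lma}
\begin{pf}
Let $Z_1\subset C_m(T)$ consist of the configurations with a label in the zero section. Let $Z_m$ consist of those with $m$ labels, all of length $\frac12$. These closed sets are disjoint, and $Z_m$ misses $T$.

The class $U$ can be supported on the zero section. Up to sign it is also the push-forward of $\omega$ from the sphere bundle of radius $\frac12$. Hence $u_1$ and $\pm u_m$ lift to classes $a$ and $b$ supported in $Z_1$ and $Z_m$. By construction $\alpha^*a=\pm\delta\theta$ and $\alpha^*b=\pm b_m(\frac12)$.

Use simplices which miss $Z_1$ or miss $Z_m$. Then $a$ and $b$ have representing cocycles with product zero. In the cochain complex of the mapping cone, $u_1$ is represented by a pair $(a,a')$ with $\delta a'=\alpha^*a$, and $a'$ represents $\pm\theta$ outside $f(M)$. The product $u_1u_m$ is then represented by $\pm(0,a'\cup\alpha^*b)$. Now apply Lemma~\ref{link}.
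\end{pf}

\subsection{The formula}
Let $K=K(\Z,n-1)$, with fundamental class $\iota$. Collapsing the zero section and applying $\omega\colon S(\xi)\to K$ gives a map $T\to\Sigma K$ which pulls $\sigma\iota$ back to $\pm U$. The image of $\alpha$ in $\pi_N(C(\Sigma K))$ corresponds to an element
$$
\alpha'\in\pi_{N-1}(C(K)).
$$
As a stable homotopy class, $\alpha'$ is represented by the framed manifold $S(\xi)$ with the map $\omega$. In particular,
\begin{equation}\label{wt1}
\la[x],\alpha'\ra=\pm\la\omega^*x,[S(\xi)]\ra\qquad\text{for $x\in H^{N-1}(K;\Z_p)$.}
\end{equation}

Since $n-1$ is odd, $C(K)$ has the rational cohomology of $S^{n-1}$. There is therefore a unique class $\phi_k\in H^{N-1}(C(K);\Q/\Z)$ with $\beta\phi_k=[\iota^{\la k\ra}]$.

\begin{prp}\label{key}
Under {\rm(C$L$)}, $L(f)/k\equiv\pm\la\phi_k,\alpha'\ra\pmod\Z$.
\end{prp}
\begin{pf}
Put $Y=\Sigma K$ and write $u_r$ also for $[P_r(\sigma\iota)]$. Attach a cell along the image of $\alpha$ to form
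$$
X'=C_m(Y)\cup D^{N+1}\subset X''=C(Y)\cup D^{N+1}.
$$
The class $u_k$ vanishes on $C_m(Y)$. So it has an integral extension $\bar u$ to $X''$ which vanishes on $X'$.

Rationally $Y$ is $S^n$, and $\wt H^*(C_s(Y);\Q)$ has the basis $u_1,\dots,u_s$. Hence $\bar u$ and the class $z$ of the new cell form a basis of $H^{N+1}(X'';\Q)$. By \eqref{div},
\begin{equation}\label{rel}
u_1u_m=k\bar u+L'z
\end{equation}
for some $L'\in\Q$. Restrict \eqref{rel} to $H^{N+1}(X';\Q)=H^{N+1}(X',Y;\Q)$ and pull it back to $(X,T)$. There $z\ne0$ rationally, by Lemma~\ref{prim}. So $L'=\pm L(f)$, by Lemma~\ref{cone}.

Let $V=C(K)\cup_{\alpha'}D^N$. The map $\Sigma C(K)\to C(Y)$ extends to a map $\Sigma V\to X''$ of degree one on the new cells. Write the pull-back of $\bar u$ as $\sigma g$, with $g\in H^N(V;\Z)$. By \eqref{susp}, $g$ restricts to $\pm[\iota^{\la k\ra}]$. Products vanish in a suspension, so \eqref{rel} shows that $g$ is rationally $\pm L(f)/k$ times the class of the cell $D^N$. That class is nonzero.

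Represent $g$ by an integral cocycle, and write its restriction to $C(K)$ as $\delta\phi$ with $\phi$ a rational cochain. Then $\phi$ represents $\pm\phi_k$ modulo $\Z$. Subtracting the coboundary of $\phi$, extended by zero, we get $\pm L(f)/k=g(D^N)-\phi(\partial D^N)$. Since $g(D^N)$ is an integer, the proposition follows.
\end{pf}

\section{Composite multiplicity}
If $k$ is not a prime power then $\phi_k=0$, by Lemma~\ref{euler}. In this section we treat the higher powers of primes.

\subsection{Iterated self-intersections}
Let $k=pr$, where $r>1$ is a power of the prime $p$. Put $y=\iota^{\la r\ra}\in H^{nr-1}(D_r(K);\Z)$. This class has odd degree, so $[y^{\la p\ra}]$ is defined on $C(D_r(K))$.

\begin{lma}\label{iter}
$\eta_r^*[y^{\la p\ra}]=\pm c\,[\iota^{\la k\ra}]$, where the integer $c=k!/(p!\,(r!)^p)$ is prime to $p$.
\end{lma}
\begin{pf}
On the wreath product $\Sigma_r\wr\Sigma_p$ we have $\bar\rho_k=\bar\rho_p\oplus\bar\rho_r^{\oplus p}$. Hence $y^{\la p\ra}$ is, up to sign, the pull-back of $\iota^{\la k\ra}$ under $D_p(D_r(K))\to D_k(K)$.

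By Lemma~\ref{inj} we may pull back to $E_s$. The left side then becomes a sum over families $\mathcal F$ of $p$ distinct $r$-element subsets. The term of $\mathcal F$ has as a factor the class $e_k$ for the action of the stabilizer of $\mathcal F$ on the $k$ pairs $(I,i)$ with $i\in I\in\mathcal F$. By Lemma~\ref{euler} it vanishes unless this action is transitive.

If the action is transitive, all points of $\bigcup\mathcal F$ lie in the same number $t\le p$ of members of $\mathcal F$. Then $t$ divides $k$. Since the members are distinct, $t\ne p$, and so $t=1$. Thus only families of disjoint sets contribute. Such a family contributes $\pm\iota^{\la k\ra}(\bigcup\mathcal F)$, and each $k$-element set is the union of $c$ of them.

Finally, both $k!$ and $p!\,(r!)^p$ contain $p$ to the power $(k-1)/(p-1)$.
\end{pf}

\subsection{Proof of Theorem~\ref{thmM} (a) and (b)}\label{pfMab}
By Proposition~\ref{key} and the remark above, we may assume that $k=pr$ as in Lemma~\ref{iter}. Regard $\Z_p$ as a subgroup of $\Q/\Z$. Then $\phi_k$ has order dividing $p$, by Lemma~\ref{euler}. Since $\beta[\epsilon_pP_p(y)]=[y^{\la p\ra}]$, Lemma~\ref{iter} and the uniqueness of $\phi_k$ give
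\begin{equation}\label{phi}
c\,\phi_k=\pm\eta_r^*[\epsilon_pP_p(y)].
\end{equation}
The right side depends only on $y$ modulo $p$.

Let $p$ be odd. Then $y\equiv\beta\tau$, where $\tau=\epsilon_rP_r(\iota)$ has even degree $nr-2$. Since $\epsilon_r$ has odd degree, $\tau^2=0$. Apply Lemma~\ref{bock} (b) to $A=D_r(K)$ and the map $\eta_r\alpha'$. It gives $\la\phi_k,\alpha'\ra=0$, so $k$ divides $L(f)$.

Let $p=2$, so that $\epsilon_2=1$. Write $P=P_r(\iota)$. We have
\begin{equation}\label{sqP}
\Sq^1P=w_1P,\qquad
\Sq^2P=\left(w_2+\tbinom{n-1}2w_1^2\right)P+\tr(\Sq^2\iota\times P_{r-1}(\iota)).
\end{equation}
Indeed, $\iota$ and $\Sq^2\iota$ span $\wt H^*(K;\Z_2)$ through degree $n+1$. So in the degrees of \eqref{sqP}, classes are detected on $K^{\wedge r}$ and on $D_r(S^{n-1})$, which is the Thom space of $(n-1)\rho_r$.

Put $\tau=w_{r-2}P$. By Wu's formula, $\Sq^1w_{r-2}=w_1w_{r-2}+w_{r-1}$. Hence $\Sq^1\tau\equiv y$. By \eqref{phi} and Lemma~\ref{bock} (a), $\la\phi_k,\alpha'\ra$ is the value of $[\tau\Sq^2\tau]$ on $\alpha'$.

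Suppose that $r\ge4$. Then $\Sq^2w_{r-2}=w_2w_{r-2}$, by Wu's formula, and $w_1w_{r-1}=0$. Moreover, $w_{r-2}$ annihilates the transfer in \eqref{sqP}. This is because it restricts on $\Sigma_{r-1}$ to $e_{r-1}$ modulo $2$, which vanishes since $r-1\ge3$ is odd. The Cartan formula now gives
$$
\tau\Sq^2\tau=\left(1+\tbinom{n-1}2\right)(w_1\tau)^2.
$$
A square is the value of a Steenrod operation. So $[\tau\Sq^2\tau]\sim0$, and $k$ divides $L(f)$. This completes the proof of (a).

If $r=2$ then $\tau=P$ and $w_2=0$. Hence
$$
\tau\Sq^2\tau=\tbinom{n-1}2(w_1\tau)^2+\tr(\iota\Sq^2\iota\times\iota^2).
$$
By \eqref{prod1}, $[\tau\Sq^2\tau]\sim[\iota^3\Sq^2\iota]$. Now (b) follows from \eqref{wt1}.\qed

\section{Prime multiplicity}
In this section $k=p$ is an odd prime, $n=2h$, and the coefficients are $\Z_p$.

\subsection{A map to the Thom spectrum}
Use the classifying map $T\to MSO(n)$ to form the double mapping cylinder
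$$
\widehat X=X\cup_TMSO(n).
$$
Let $z\in H^{N+1}(\widehat X)$ again denote the class of the cell $D^{N+1}$.

\begin{lma}\label{znz}
$z\ne0$.
\end{lma}
\begin{pf}
We must show that $\alpha^*$ vanishes on $H^N(C_m(T)\cup_TMSO(n))$. Since $N$ is odd, $H^N(MSO(n))=0$. So every such class comes from $H^N(C_m(T),T)$, and Lemma~\ref{prim} applies.
\end{pf}

Let $T\zeta=T\nu_W\cup_TMSO(n)$ be the Thom spectrum of $\zeta$, indexed so that its Thom class $U$ has degree $n$. The stable retraction $C_m(T)\to T$ takes $\alpha$ to the Pontryagin--Thom class of $M$. The Pontryagin--Thom map of $W$ is a null-homotopy of this class in $T\nu_W$. We thus obtain a stable map
$$
F\colon\widehat X\to T\zeta.
$$
It is the identity on $MSO(n)$, maps $X$ to $T\nu_W$, and takes the cell $D^{N+1}$ to the Thom image of $[W,M]$. Hence
\begin{equation}\label{kap}
F^*\bigl((q_h(\zeta)-\bar e^{\,p-1})U\bigr)=\pm\kappa(f)\,z.
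\end{equation}

\subsection{Proof of Theorem~\ref{thmM} (c)}\label{pfMc}
Put $x=F^*U$. It restricts to $u_1$ on $X$ and to $U$ on $MSO(n)$. Put
$$
y=F^*(\bar eU)\in H^{2n}(\widehat X,X)=H^{2n}(MSO(n),T).
$$
On $H^*(MSO(n),T)$, multiplication by $x$ is multiplication by the Euler class. So $F^*(\bar e^{\,p-1}U)=x^{p-2}y$. Also $F^*(q_h(\zeta)U)=\cP^hx=x^p$. Thus \eqref{kap} reads
\begin{equation}\label{kap2}
x^{p-2}(x^2-y)=\pm\kappa(f)\,z.
\end{equation}

The class $x^2-y$ vanishes on $MSO(n)$. It therefore lifts to $H^{2n}(\widehat X,MSO(n))=H^{2n}(X,T)$, and the lift maps to $u_1^2=2u_2$ in $H^{2n}(X)$. By the stable splitting, $H^i(X,T)\to H^i(X)$ is injective for $i<N$. Hence the lift is $2u_2$, and by \eqref{div}, $u_1^{p-3}\cdot2u_2=m!\,u_m$ in $H^{nm}(X,T)$.

The left side of \eqref{kap2} is therefore the image of $m!\,u_1u_m\in H^{N+1}(X,T)$. By Lemma~\ref{cone} and Wilson's theorem, it equals $\pm L(f)z$. The theorem follows from Lemma~\ref{znz}.\qed

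\section{Sphere-immersions}
In this section we evaluate $\kappa$ on spheres and prove Theorem~\ref{thmS}.

\subsection{Relative Pontryagin numbers}
Let $k=p$ be a prime and $n=2h$, and write $nm=4j$. Thus $j=h(p-1)/2$. For $M=S^{4j-1}$ take $W=D^{4j}$. Then $B=BSO(n)\cup D^{4j}$ and $\bar e=e$. The bundle $\zeta$ is given by an element of $\pi_{4j}(BSO,BSO(n))=\pi_{4j-1}(SO/SO(n))$, the Smale invariant of $f$. Every element arises from an immersion \cite{Hi}.

Invert $2$ in the coefficients. The class $p_j(\zeta)$ if $p\ge5$, or $p_j(\zeta)-e^2$ if $p=3$, vanishes on $BSO(n)$. Let $\bar p(f)$ be its value on the cell $D^{4j}$.

\begin{lma}\label{pont}
$2L(f)\equiv\pm\bar p(f)\pmod p$.
\end{lma}
\begin{pf}
Write $p_i=\sigma_i(x_1^2,x_2^2,\dots)$, with $\sigma_i$ the elementary symmetric functions. Then $q_h=\sigma_h(x_1^{p-1},x_2^{p-1},\dots)$. For $p=3$ this is $p_h$, and the lemma is Theorem~\ref{thmM} (c).

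Let $p\ge5$, so that $j>h$. The difference $q_h-p_h^{(p-1)/2}$ lies in the ideal generated by the $p_i$ with $i>h$. By Newton's formulas its coefficient of $p_j$ is $\pm j/h=\pm(p-1)/2$. On $B$ we have $p_h=e^2$, and $p_i=0$ for $h<i<j$. Hence $\kappa(f)=\pm\frac{p-1}2\bar p(f)$.
\end{pf}

\subsection{Divisibility of relative Chern numbers}
Let $v_p$ denote the $p$-adic valuation.

\begin{lma}\label{james}
Let $r>n$, and let $\vartheta$ be a stable complex bundle over $BU(n)\cup D^{2r}$ which extends the universal bundle. If the value $c$ of $c_r(\vartheta)$ on the cell $D^{2r}$ is prime to $p$, then $v_p(r)\ge s$ whenever $s(p-1)<r-n$.
\end{lma}
\begin{pf}
Give $\vartheta$ virtual rank $n$. For $n<i\le r$ the $K$-theory class $\gamma^i(\vartheta-n)$ vanishes on $BU(n)$. It therefore comes from $S^{2r}$, and its Chern character takes an integer value on the cell.

In terms of Chern roots this character is $\sigma_i(y_1,y_2,\dots)$, where $y_l=\exp x_l-1$. It lies in the ideal generated by $c_{n+1},c_{n+2},\dots$, and $c_t(\vartheta)=0$ for $n<t<r$. So its value is $c$ times its coefficient of $c_r$. By Newton's formulas that coefficient is, up to sign,
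$$
\frac ri\operatorname{Res}\frac{(\exp x-1)^i}{x^{r+1}}\,dx
=\operatorname{Res}\frac{y^{i-1}}{\log(1+y)^r}\,dy .
$$
This is the coefficient of $y^{r-i}$ in $G(y)=(y/\log(1+y))^r$.

Thus $G$ is $p$-integral modulo $y^{r-n}$. Since $G(0)=1$, so is
$$
\frac{yG'}G=r\Bigl(1-\frac1H\Bigr),\quad\text{where}\quad
H=\frac{(1+y)\log(1+y)}y=1+\sum_{t\ge1}\frac{(-1)^{t-1}}{t(t+1)}y^t.
$$
For $t\ge1$ we have $v_p(t(t+1))\le t/(p-1)$, with equality only for $t=p-1$. Expand $1/H$ as a geometric series. In the coefficient of $y^{s(p-1)}$, exactly one term has valuation $-s$, and all others have larger valuation. Hence $v_p(r)\ge s$.
\end{pf}

\subsection{Proof of Theorem~\ref{thmS}}\label{pfS}
The invariant $L$ is additive under connected sum, and it takes the values $\pm k$ on spheres \cite[Sections 5.1 and 9.1]{E}. Its range on spheres is therefore the preimage in $\Z$ of the subgroup of $\Z_k$ formed by the values of $l$.

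If $k$ is composite then $l=0$, by Theorem~\ref{thmM}. For $k=4$ we use here that $\omega^2\in H^{2n-2}(S(\xi))=0$. It remains to decide, for $k=p$, when $\bar p$ can be prime to $p$.

Let $n=2$, so that $p=2j+1$. A generator of $\pi_{4j}(BSO)$ gives an immersion with $\bar p=\pm a_j(2j-1)!$, where $a_j$ is $1$ or $2$ \cite{MK}. This is prime to $p$.

Let $m=2$. Take as Smale invariant the Whitehead square of $S^n=SO(n+1)/SO(n)\subset SO/SO(n)$, and let $J$ be the mapping cone of this Whitehead square in $S^n$. There is a map $J\to B$ of degree one on the $2n$-cells. It pulls $\zeta$ back to a trivial bundle and $e$ to twice a generator $x\in H^n(J)$. Since $x^2$ is twice a generator, $\bar p=\pm8$. This is prime to $3$.

Finally let $p\ge5$ and $h\ge2$. Apply Lemma~\ref{james} to the complexified Smale invariant, with $r=2j=h(p-1)$ and $c=\pm\bar p$. Put $s=v_p(h)+1$. Then $h\ge2s$, with equality only for $h=2$. Also $2(p-3)\ge p-1$, with equality only for $p=5$. So unless $(p,h)=(5,2)$,
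$$
s(p-1)<h(p-3)=r-n.
$$
As $v_p(r)=s-1$, the prime $p$ divides $\bar p$.

If $(p,h)=(5,2)$ then on $B$ we have $p_2=e^2$, $p_3=0$, and $\cP^1e=q_1e=(p_1^2-2p_2)e$. Hence $\cP^1p_2=2(p_1^2p_2-2p_2^2)$. On the other hand, for every stable bundle
$$
\cP^1p_2=2\sum_{a\ne b}x_a^6x_b^2=2(p_1^2p_2-2p_2^2-p_1p_3+4p_4).
$$
So $p_4(\zeta)\equiv0\pmod5$, and again $p$ divides $\bar p$. The theorem follows from Lemma~\ref{pont}.\qed

\section{The invariants $\lambda$ and $j_r$}\label{pf2}
In this section the coefficients are $\Z_2$, and $f$ is generic.

\subsection{Proof of Theorem~\ref{thm2} (a)}
Put $a=b_1(\frac14)$, $b=b_1(\frac12)$, and $c=b_{m-1}(\frac34)$. Regard $a$ as supported in the image $V$ of the closed disk bundle of radius $\frac14$. Then $a=\delta\theta$, where $\theta$ is restricted to $S^N-V$. Since $H^{n(m-1)}(S^N)=0$, also $c=\delta\theta'$ for a class $\theta'$ on the complement of the support of $c$. The three supports have no common point, since no point has $m+1$ preimages under $\nu$.

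Choose cocycles for $a,b,c$ with these supports, and cochains $a',c'$ on $S^N$ with $\delta a'=a$ and $\delta c'=c$. Then $\delta(a'bc')=abc'+a'bc$, which gives
\begin{equation}\label{triple}
\la\theta\,bc,[S^N]\ra=\la\theta'\,ab,[S^N]\ra.
\end{equation}

Consider the manifold whose points consist of one vector of length $t$ and a set of $m-1$ other vectors of length $\frac34$, all with the same image. For $t=\frac12$, the push-forward of $\omega\times P_{m-1}(\omega)$ from this manifold is $bc$. As $t$ increases to $\frac34$, the manifold moves by a regular homotopy in $S^N-V$. It ends as an $m$-fold cover of $\Delta_m(\frac34)$, and the class ends as the pull-back of $P_m(\omega)$. By Lemma~\ref{link}, the left side of \eqref{triple} is $m\Lambda(f)$.

Similarly, $ab$ is the push-forward of $\omega\times\omega$ from the manifold of pairs of distinct vectors of lengths $\frac14$ and $t=\frac12$ with the same image. As $t$ decreases to $\frac14$, this manifold avoids the support of $c$. It ends as a double cover of $\Delta_2(\frac14)$, carrying the pull-back of $P_2(\omega)$. So the right side of \eqref{triple} is zero. Since $m$ is odd, $\Lambda(f)=0$.\qed

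\subsection{Proof of Theorem~\ref{thm2} (b)}
Let $\Delta$ be the resolved $r$-fold self-intersection manifold. Its dimension $d=N-nr$ is even. The bundle $\xi$ is trivial outside a simple point of $f$, so the normal bundle of $\Delta$ is $n\rho_r$. Hence the middle Wu class of $\Delta$ comes from a class $v\in H^{d/2}(\Sigma_r)$, and
$$
j_r(f)=\la v^2,[\Delta]\ra=\la[v^2P_r(U)],\alpha\ra.
$$

Let $r\ge3$. Since $M$ is a sphere, $\omega$ is the reduction of an integral class and $\omega^2=0$. Use the map $T\to\Sigma S(\xi)$ which collapses the zero section. By \eqref{susp}, $j_r(f)$ is the value of $[v^2w_{r-1}P_r(\omega)]$ on a map $S^{N-1}\to C(S(\xi))$.

If $r$ is odd then $w_{r-1}=0$. Let $r\ge4$ be even. As $\omega$ has even degree, $P_r(\omega)$ is the reduction of an untwisted integral class. Hence
$$
\Sq^1\bigl(v^2w_{r-2}P_r(\omega)\bigr)=v^2w_{r-1}P_r(\omega)+v^2w_1w_{r-2}P_r(\omega).
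$$
By Lemma~\ref{euler} (b), $v^2w_1w_{r-2}$ is a transfer from $\Sigma_2\times\Sigma_{r-2}$. Since $\omega^2=0$, \eqref{prod} shows that $[v^2w_1w_{r-2}P_r(\omega)]$ is a sum of products. Thus $j_r(f)=0$.

Let $r=2$, so that $m$ is even and $d+n=nm-1$. It suffices to show that $w_1^d$ vanishes on $\Delta$, where $w_1=w_1(\rho_2)$. Let $i$ be the largest power of $2$ dividing $m$. Since $n\ge3$, we have $i\le m\le d$. In the Thom space of the normal bundle of $\Delta$, with Thom class $U_\Delta$,
$$
\Sq^i(w_1^{d-i}U_\Delta)=\binom{nm-1-i}{i}w_1^dU_\Delta.
$$
The binomial coefficient is odd, because $nm/i$ is odd. The left side vanishes on the top class, which is stably spherical. So $w_1^d[\Delta]=0$.\qed

\section{Examples and problems}
\subsection{An example with $m=3$, and the proof of Corollary~\ref{cor}}\label{ex}
Let $M=V_{7,2}=G_2/SU(2)$ be the $11$-manifold of orthonormal pairs $(x,y)$ of imaginary octonions. It is $4$-connected, so (C$L$) holds for $n=4$ and $m=3$. Let $\xi$ be the $4$-plane bundle whose fiber is the orthogonal complement of $x$, $y$, and $xy$ in $\R^7$. Both $\xi$ and $TM$ are stably trivial, so $TM\oplus\xi$ is trivial. By Hirsch's theorem \cite{Hi}, there is a generic immersion $f\colon M\to\R^{15}$ with normal bundle $\xi$.

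The sphere bundle $S(\xi)$ is $G_2$. By \cite{Bo},
$$
H^*(G_2;\Z_2)=\Z_2[x_3,x_5]/(x_3^4,x_5^2),\qquad x_5=\Sq^2x_3.
$$
Hence $\omega^3\Sq^2\omega=x_3^3x_5\ne0$, and $L(f)\equiv2\pmod4$. Connected sums with spheres show that the range of $L$ on $V_{7,2}$ is $2\Z$.

The number $\gcd(m+1,m!)$ equals $1$ if $m+1$ is a prime, $2$ if $m=3$, and $m+1$ otherwise. So Corollary~\ref{cor} (a) follows from Theorems~\ref{thmS} and~\ref{thmM} and this example. If $n=2$ then $\omega$ comes from $S^1$, so $\omega^2=0$. Thus $l=0$ for all composite $m+1$. Part (b) follows by taking connected sums with the sphere-immersions of Theorem~\ref{thmS}.\qed

\subsection{Problems}
Theorem~\ref{thmM} computes $l$ for every immersion, and Corollary~\ref{cor} is sharp for every $m$. We have not decided for each pair $(n,m)$ whether some source manifold has $l\ne0$. The cases left open are $n\ge4$ with $m+1\ge5$ a prime, and $n\ge6$ with $m=3$.

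{\em In which of these cases is there an immersion for which the characteristic number in Theorem~\ref{thmM} is nonzero?}

By Theorem~\ref{thmS}, the source cannot be a sphere.

The restriction to spheres in Theorem~\ref{thm2} (b) is necessary. By \cite{AE}, there are $5$-manifolds immersed in $\R^8$ whose double point surface has odd Euler characteristic.

\end{document}
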